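\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{\mathbf n}
\newcommand{\m}{\mathbf m}
\newcommand{\vv}{\mathbf v}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\bn}{\boldsymbol\nu}
\newcommand{\ep}{\epsilon}
\newcommand{\pw}{\psi_{\rm w}}
\newcommand{\Gw}{\Gamma_{\rm wall}}
\newcommand{\Gg}{\Gamma_{\rm ground}}

\begin{document}

\title[Coulomb's Earth Pressure Problem]{Coulomb's Earth Pressure Problem,\\ Slip-Line Fields,\\ and Extremal Stress States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is concerned with the active and passive thrusts of a heavy frictional soil on a rough retaining wall. Coulomb (1773) posed the problem of finding them. Boussinesq, von K\'arm\'an, and Sokolovskii proposed to solve it by stress fields that are everywhere at the yield limit. These fields have been known through numerical integration, and their optimality through numerical checks. We prove that they exist globally and give the exact thrusts for an explicit range of geometries. The range includes a vertical rough wall under level ground, for all friction angles and all surcharges. We first show that the curvatures of both families of slip lines keep their signs, which yields global a priori estimates. The same signs then give a comparison principle between the slip-line field and every admissible stress field. We also construct the collapse mechanism for positive surcharge. For zero surcharge, we prove that Boussinesq's singular boundary value problem has exactly one monotone solution and that it gives the exact earth pressure coefficient.
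\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the force between a heavy frictional soil and a rough plane wall. Equilibrium and the law of friction do not determine this force, but confine it to an interval. The lower end is the \emph{active thrust} and the upper end is the \emph{passive thrust}. Coulomb \cite{Cou} estimated both by means of plane sliding wedges. Rankine \cite{Ran} found an explicit stress field that solves the problem for one particular value of the wall friction.

For other values the slip lines are curved. Boussinesq \cite{Bou} and von K\'arm\'an \cite{Kar} assumed that the stress is everywhere at the yield limit and proportional to the distance from the top of the wall. This leads to a singular boundary value problem for two ordinary differential equations. Sokolovskii \cite{Sok} included surcharge and cohesion by integrating the hyperbolic equations of K\"otter \cite{Kot} numerically. The resulting coefficients, such as those tabulated by Caquot--K\'erisel \cite{CK}, are still used in design; see \cite{BAC}.

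The basic question is whether these fields solve Coulomb's problem. First, they must exist: the equations are quasilinear, and slip lines of one family might run together. Second, no other stress field may carry a more extreme load. By the theorems of limit analysis \cite{Chen,DP}, a stress field gives a bound on one side only. The bound is closed by a collapse mechanism whose plastic multiplier is nonnegative everywhere.

For a weightless soil the fields are explicit. With weight, the verification has been numerical. Velocity fields were computed for walls by Lee--Herington \cite{LH}, and the analogous checks for footings were made by Smith \cite{Smi} and Martin \cite{Mar}. Zhu--Qian--Lee \cite{ZQL} computed slip fields from a principle of extremal thrust within the method of slices. Finite element limit analysis gives close upper and lower bounds for given parameter values; see Shiau et al.\ \cite{SALS}, Krabbenhoft \cite{Kra}, and Nguyen--Shiau \cite{NS}. We know of no earlier proof of existence or of exactness for a heavy soil with curved slip lines behind a rough wall.

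Our purpose is to prove both, in the active and the passive case, under the geometric condition \eqref{H} below. For a vertical wall and level ground, this condition holds for every angle of internal friction and every positive angle of wall friction, including the perfectly rough wall. The difficulties are that the data are not small, that the field is singular at the top of the wall, that a perfectly rough wall is an envelope of characteristics, and that the equations degenerate when the surcharge vanishes.

In \S\ref{s2}, we formulate the problem and state the main theorems. In \S\ref{s3}, we solve the equations in characteristic coordinates. The main point is that the angle $\psi$ of the principal axes is monotone along both slip directions $\e_\pm$:
\begin{equation}\label{mono}
\e_+\cdot\nabla\psi\le0,\qquad \e_-\cdot\nabla\psi\le0 .
\end{equation}
In \S\ref{s4}, we show that the net of slip lines covers the soil exactly once. In \S\ref{s5}, we compare the resulting field with an arbitrary admissible one. By the convexity of the yield cone, two components of the difference of the resultant forces satisfy a hyperbolic system of inequalities. By \eqref{mono}, this system is cooperative, so both components are nonnegative. In \S\ref{s6}, we let the surcharge tend to zero and solve Boussinesq's problem.

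The equations for the geometry of a slip-line net and for its velocity field are classical \cite{Hill,Shi}. Invariant signs of characteristic derivatives were used for rarefaction waves in gas dynamics by Li--Zheng \cite{LZ}. The comparison argument is in the spirit of the hyperbolic maximum principle of Agmon--Nirenberg--Protter \cite{ANP}.

Two related problems are not solved here. One is the range of angles in which the classical field contains a stress discontinuity. The other is the bearing capacity of a strip footing, for which \eqref{H} fails.

\section{Mathematical Problems and Main Theorems}\label{s2}

\subsection{Mathematical problems}
Write $z=(x,y)=r\e(\theta)$, where the $y$--axis points downward and $\e(\theta)=(\cos\theta,\sin\theta)$. Let $\e_x,\e_y$ be the coordinate vectors, and let $\perp$ denote the rotation with $\e(\theta)^\perp=\e(\theta+\frac\pi2)$.

The data are the unit weight $\gamma>0$, the surcharge $q\ge0$, the angle of internal friction $\phi\in(0,\frac\pi2)$, the angle of wall friction $\delta\in[0,\phi]$, the slope $\beta\in(-\phi,\phi)$ of the ground, and the direction $\alpha\in(\beta,\beta+\pi)$ of the wall. The soil occupies
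\[
W=\{r>0,\ \beta<\theta<\alpha\},\qquad \Gg=\{\theta=\beta\},\qquad \Gw=\{\theta=\alpha\}.
\]
The inward normals are $\bn=\e(\beta+\frac\pi2)$ on $\Gg$ and $\n=\e(\alpha-\frac\pi2)$ on $\Gw$. Set $\bt=\e(\alpha)=\n^\perp$.

Compressive stresses are counted as positive. The Coulomb cone $\mathcal K$ is the closed convex cone of symmetric $2\times2$ matrices whose eigenvalues $\sigma_1\ge\sigma_2$ satisfy
\[
\sigma_1-\sigma_2\le(\sigma_1+\sigma_2)\sin\phi .
\]

\begin{definition}[Admissible stress fields]\label{adm}
A measurable symmetric matrix field $\sigma$, bounded on bounded subsets of $W$, is \emph{admissible} if
\begin{itemize}
\item[(i)] $\sigma\in\mathcal K$ a.e., and $\operatorname{div}\sigma=\gamma\e_y$ in the sense of distributions;
\item[(ii)] $\sigma\bn=q\e_y$ on $\Gg$;
\item[(iii)] $|\bt\cdot\sigma\n|\le(\n\cdot\sigma\n)\tan\delta$ on $\Gw$.
\end{itemize}
Tractions on lines are understood as normal traces.
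\end{definition}

For $z\in\overline W$, let $I_z$ be the segment parallel to the wall that joins the ground to $z$. Define
\[
R_\sigma(z)=\int_{I_z}\sigma\n\,{\rm d}\ell,\qquad N_\sigma(z)=\n\cdot R_\sigma(z).
\]
Then $N_\sigma(H\bt)$ is the normal thrust on a wall of length $H$.

\begin{problem}[Coulomb's problem]\label{prob}
Given $H>0$, find the supremum (passive thrust) and the infimum (active thrust) of $N_\sigma(H\bt)$ over all admissible fields.
\end{problem}

We treat both cases together, with $\ep=1$ in the passive case and $\ep=-1$ in the active case. An admissible field $\sigma^*$ is called \emph{extremal} if $\ep(N_{\sigma^*}-N_\sigma)\ge0$ in $\overline W$ for every admissible $\sigma$. Such a field solves Problem \ref{prob} for all $H$ at once.

\subsection{Limiting states}
Set
\[
s=\ep\sin\phi,\quad k=\cos\phi,\quad t=\frac sk,\quad G=\frac\gamma k,\quad \mu=\frac\pi4-\frac{\ep\phi}2 ,
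\]
so that $\cos2\mu=s$ and $\sin2\mu=k$. For an angle $\psi$, define
\[
\e_\pm=\e(\psi\pm\mu),\quad \n_\pm=\e_\pm^\perp,\quad w_\pm=\cos(\psi\pm\mu),\quad M(\psi)=\e_+\otimes\e_++\e_-\otimes\e_- .
\]
Then
\begin{equation}\label{alg}
\begin{gathered}
\e_+\cdot\e_-=\n_+\cdot\n_-=s,\qquad \e_+\cdot\n_-=-\e_-\cdot\n_+=k,\\
M\n_-=k\e_+,\qquad M\n_+=-k\e_-,\qquad M\e(\omega)=\e(\omega)+s\,\e(2\psi-\omega).
\end{gathered}
\end{equation}
The eigenvalues of $M$ are $1\pm s$, so $pM(\psi)\in\partial\mathcal K$ for $p>0$.

Let $\partial_\pm=\e_\pm\cdot\nabla$. Taking scalar products with $\n_-$ and $\n_+$ shows that $\operatorname{div}(pM(\psi))=\gamma\e_y$ is equivalent to K\"otter's equations:
\begin{equation}\label{kotter}
\partial_+p+2tp\,\partial_+\psi=Gw_-,\qquad -\partial_-p+2tp\,\partial_-\psi=Gw_+ .
\end{equation}
The integral curves of $\e_\pm$ are the slip lines. We call them $\pm$ lines.

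The function
\[
\Theta(\omega)=\frac12\Big(\arcsin\frac{\sin\omega}{\sin\phi}+\ep\omega\Big)
\]
is odd and increasing on $[-\phi,\phi]$, with $\Theta(\phi)=\frac\pi2-\mu$. Define
\[
\psi_0=\Theta(\ep\beta),\quad \theta_0=\psi_0+\mu,\quad \pw=\alpha-\frac\pi2+\Theta(\delta),\quad \m=\e\Big(\alpha-\frac\pi2+\ep\delta\Big).
\]
Note that $|\psi_0|<\frac\pi2-\mu$ and $\pw+\mu\le\alpha$. Throughout the paper we assume that
\begin{equation}\label{H}
\alpha-\pi+\mu<\psi_0<\pw\le\frac\pi2-\mu .
\end{equation}

\begin{remark}
If $\alpha\le\frac\pi2$, the first and last inequalities in \eqref{H} hold automatically. For a vertical wall, \eqref{H} is equivalent to $\ep\beta<\delta$. For a vertical wall and level ground it therefore holds for all $0<\delta\le\phi<\frac\pi2$. The borderline case $\psi_0=\pw$ is Rankine's.
\end{remark}

\begin{lemma}\label{elem}
The following properties hold:
\begin{itemize}
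\item[(a)] For all $\psi$ and all $\sigma\in\mathcal K$, we have $\ep\,\n_+\cdot\sigma\n_-\ge0$ and $\n_+\cdot M(\psi)\n_-=0$.
\item[(b)] $M(\psi_0)\bn$ is a positive multiple of $\e_y$, and $|\psi_0-\beta|<\mu$.
\item[(c)] For $\psi\in[\psi_0,\pw]$, we have $w_+\ge0$, $w_->0$, $\n\cdot\e_+\ge0$, and $\n\cdot\e_->0$.
\item[(d)] At $\psi=\pw$, both $M\n$ and $\e_-+\kappa\e_+$ are positive multiples of $\m$, where $\kappa=(\n\cdot\e_+)/(\n\cdot\e_-)\big|_{\psi=\pw}\ge0$.
\item[(e)] $\ep\,\m^\perp\cdot M(\psi_0)\n\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
With $\e=\e(\psi)$, we have
\[
2\,\n_+\cdot\sigma\n_-=s\operatorname{tr}\sigma-(\e\cdot\sigma\e-\e^\perp\cdot\sigma\e^\perp).
\]
The last bracket is at most $\sigma_1-\sigma_2$ in absolute value. This and \eqref{alg} give (a). Property (c) follows from \eqref{H}, the two inequalities preceding it, and $\n\cdot\e_\pm=\sin(\alpha-\psi\mp\mu)$.

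By \eqref{alg},
\begin{equation}\label{obl}
\e(\omega+\omega')^\perp\cdot M(\psi)\e(\omega)=s\sin(2\psi-2\omega-\omega')-\sin\omega' .
\end{equation}
This vanishes for $(\psi,\omega,\omega')=(\psi_0,\beta+\frac\pi2,-\beta)$ and for $(\pw,\alpha-\frac\pi2,\ep\delta)$. Since $M$ is positive definite and $M\n=(\n\cdot\e_+)\e_++(\n\cdot\e_-)\e_-$, we obtain (d) and the first part of (b). The second part holds because $\Theta(\omega)-\ep\omega$ is odd and increasing, with value $\mu$ at $\phi$.

Finally, let $\Delta=\arcsin(\sin\delta/\sin\phi)\ge\delta$. By \eqref{obl}, the left side of (e) equals $(\sin\Delta'-\sin\Delta)\sin\phi$, where $\Delta'=2\psi_0-2\alpha+\pi-\ep\delta$. By \eqref{H},
\[
\Delta>\Delta'>-\tfrac\pi2-\ep(\phi+\delta)>-\pi-\Delta .
\]
Hence $\sin\Delta'<\sin\Delta$.
\end{proof}

By Lemma \ref{elem}(b), the \emph{Rankine field}
\[
\sigma_{\rm R}=(q+\gamma\,\bn\cdot z)\,\sigma_0=:p_{\rm R}(z)M(\psi_0),\qquad \sigma_0=\frac{M(\psi_0)}{|M(\psi_0)\bn|},
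\]
satisfies Definition \ref{adm}(i)--(ii). Moreover, $\beta<\theta_0<\alpha$. Set
\[
W_0=\{\beta<\theta<\theta_0\},\qquad W_1=\{\theta_0<\theta<\alpha\}.
\]

\subsection{Main theorems}

\begin{theorem}[Existence of the slip-line field]\label{T1}
Assume \eqref{H}, and let $q>0$. There is an admissible field $\sigma^q=pM(\psi)$ with the following properties:
\begin{itemize}
\item[(a)] $p>0$ and $\psi\in[\psi_0,\pw]$ are continuous in $\overline W\setminus\{0\}$ and locally Lipschitz in $W$;
\item[(b)] $\sigma^q=\sigma_{\rm R}$ in $W_0$, and $\psi=\pw$ on $\Gw$;
\item[(c)] the inequalities \eqref{mono} hold a.e.\ in $W$.
\end{itemize}
For each $H>0$, the $-$ line through $H\bt$ reaches the ground and cuts off a bounded part $D_H$ of $W$.
\end{theorem}

\begin{theorem}[Exactness]\label{T2}
Assume \eqref{H}, and let $q>0$.
\begin{itemize}
\item[(a)] For every admissible $\sigma$ and every $z\in\overline W\setminus\{0\}$,
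\begin{equation}\label{cone}
\ep\big(R_{\sigma^q}(z)-R_\sigma(z)\big)\in\{c_+\e_+(z)+c_-\e_-(z):c_\pm\ge0\}.
\end{equation}
The field $\sigma^q$ is extremal, and it is the only extremal field.
\item[(b)] If $\sigma$ is admissible and $N_\sigma(H\bt)=N_{\sigma^q}(H\bt)$ for one $H>0$, then $\sigma=\sigma^q$ a.e.\ in $D_H$.
\item[(c)] For each $H>0$, there is a bounded vector field $\vv$ of bounded variation, vanishing outside $D_H$, such that
\begin{itemize}
\item $D\vv+D\vv^{\top}$ is $\n_+\otimes\n_-+\n_-\otimes\n_+$ times a nonnegative measure;
\item $\n-\vv$ is a nonnegative multiple of $\m^\perp$ on $\Gw\cap\{r<H\}$.
\end{itemize}
That is, $\ep\vv$ is a collapse mechanism associated with $\sigma^q$ for the translation $\ep\n$ of the wall.
\end{itemize}
\end{theorem}

For $p=\gamma rP(\theta)$ and $\psi=\psi(\theta)$, system \eqref{kotter} becomes Boussinesq's system. With $\chi=\theta-\psi-\mu$, it reads
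\begin{equation}\label{ode}
\begin{aligned}
P\cos\chi-(P'+2tP\psi')\sin\chi&=w_-/k,\\
(P'-2tP\psi')\sin(\chi+2\mu)-P\cos(\chi+2\mu)&=w_+/k .
\end{aligned}
\end{equation}
The boundary conditions join the solution to the Rankine field and to the wall:
\begin{equation}\label{odebc}
\psi(\theta_0)=\psi_0,\qquad P(\theta_0)=\cos(\psi_0-\mu)/k,\qquad \psi(\alpha)=\pw .
\end{equation}
A \emph{monotone solution} is a pair $(P,\psi)$, continuous on $[\theta_0,\alpha]$ and locally Lipschitz in $(\theta_0,\alpha)$, that satisfies \eqref{ode} a.e.\ and \eqref{odebc}, with $P>0$, $\psi'\ge0$, and $\chi\ge0$.

\begin{theorem}[Zero surcharge]\label{T3}
Assume \eqref{H}. Then \eqref{ode}--\eqref{odebc} has exactly one monotone solution. The field $\sigma^0$, equal to $\gamma rPM(\psi)$ in $W_1$ and to $\sigma_{\rm R}$ in $W_0$, is the unique extremal field for $q=0$. Hence the solution of Problem {\rm\ref{prob}} for $q=0$ is
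\[
\tfrac12\gamma H^2K_\ep,\qquad K_\ep=P(\alpha)\big(1+s\cos2\Theta(\delta)\big).
\]
Moreover, $\sigma^q\to\sigma^0$ locally uniformly in $W$ as $q\to0+$.
\end{theorem}

\begin{remark}[Cohesion]
Let the ground be level, and let the soil have cohesion $c>0$ and the wall have adhesion $c\cot\phi\tan\delta$. Adding $c\cot\phi$ times the identity to the stress turns this problem into Problem \ref{prob} with surcharge $q+c\cot\phi$. This is Caquot's principle of corresponding states. Theorems \ref{T1}--\ref{T2} therefore apply for all $q\ge0$.
\end{remark}

\section{Monotonicity Properties and Uniform Estimates}\label{s3}

In \S\ref{s3}--\S\ref{s4} we fix $q>0$. The letter $C$ denotes positive constants depending only on $(\ep,\phi,\delta,\alpha,\beta)$.

We label the $+$ lines in $W_1$ by $\xi$ and the $-$ lines by $\eta$, and use the domain
\[
\Lambda=\{(\xi,\eta):\eta\ge0,\ 0\le\xi\le1+\eta\},\qquad \Lambda_L=\Lambda\cap\{\eta\le L\}.
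\]
The side $\xi=0$ will correspond to the ray $\theta=\theta_0$, the side $\eta=0$ to the origin, and the side $\xi=1+\eta$ to the wall. We seek a net with $z_\eta=X\e_+$, $z_\xi=-Y\e_-$, $\psi_\eta=-A$, and $\psi_\xi=B$. For this purpose, consider the semilinear system
\begin{equation}\label{sys}
\begin{aligned}
\psi_\xi&=B, & p_\xi&=Gw_+Y+2tpB,\\
X_\xi&=\frac{YA-sXB}k, & A_\xi&=\frac Gp\,(w_-XB-w_+YA),\\
Y_\eta&=\frac{XB-sYA}k,\qquad & B_\eta&=\frac Gp\,(w_+YA-w_-XB),
\end{aligned}
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
\begin{aligned}
(\psi,p,X,A)&=\big(\psi_0,\ p_{\rm R}(\eta\e(\theta_0)),\ 1,\ 0\big)&&\text{on }\xi=0,\\
(Y,B)&=(0,\ \pw-\psi_0)&&\text{on }\eta=0,\\
(Y,B)&=(\kappa X,\ A)&&\text{on }\xi=1+\eta .
\end{aligned}
\end{equation}
We require $(\psi,p,X,A)$ to be continuous in $\Lambda$, and $(Y,B)$ to be continuous in each of the two closed pieces $\Lambda\cap\{\xi\le1\}$ and $\Lambda\cap\{\xi\ge1\}$.

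\begin{proposition}\label{net}
Problem \eqref{sys}--\eqref{bc} has a solution in $\Lambda$ with the following properties:
\begin{itemize}
\item[(a)] $\psi_\eta=-A$ and $p_\eta=Gw_-X+2tpA$. Moreover, $\psi_0\le\psi\le\pw$, and $\psi=\pw$ on $\xi=1+\eta$.
\item[(b)] The map
\[
z(\xi,\eta)=\eta\e(\theta_0)-\int_0^\xi(Y\e_-)(\xi',\eta)\,{\rm d}\xi'
\]
satisfies $z_\eta=X\e_+$, $z(\xi,0)=0$, and $\n\cdot z=0$ on $\xi=1+\eta$.
\item[(c)] $X,Y,A,B\ge0$. Furthermore, $B>0$ everywhere, $A>0$ for $\xi>0$, and $Y>0$ for $\eta>0$, $\xi<1+\eta$.
\item[(d)] With $\rho=\eta+q/\gamma$,
\[
C^{-1}\gamma\rho\le p\le C\gamma\rho,\qquad C^{-1}\le X\le C,\qquad A\le C/\rho,\qquad |z|\le C\eta .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Fix $L>0$. We proceed in five steps.

\smallskip
\textbf{1.} \emph{A truncated problem.} Let $J$ be large. On the right sides of all equations in \eqref{sys} except $\psi_\xi=B$, replace $X,Y,A,B$ by their projections onto $[0,J]$, $p$ by its projection onto $[J^{-1},J]$, and $w_\pm$ by $\max\{w_\pm,0\}$. The right sides are then globally Lipschitz.

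Integrate the $\xi$--equations from $\xi=0$, and the $\eta$--equations from $\eta=\max\{0,\xi-1\}$. In the last condition of \eqref{bc}, substitute the integral formulas for $X$ and $A$. The resulting integral operator on $\Lambda_L$ has Lipschitz constant $O(\lambda^{-1})$ in the norm $\sup e^{-\lambda(\xi+\eta)}|\cdot|$. For large $\lambda$ it is a contraction, so the truncated problem has a unique solution.

\smallskip
\textbf{2.} \emph{Monotonicity.} Wherever one of $X,Y,A,B$ is negative, its projection vanishes, and the right side of its equation is nonnegative. Hence $X,A\ge0$ by the data on $\xi=0$. The data for $Y$ and $B$ are then nonnegative, so $Y,B\ge0$.

Since $B_\eta=-A_\xi$, we have $\psi_\eta=\int_0^\xi B_\eta\,{\rm d}\xi'=-A$. Thus $\frac{\rm d}{{\rm d}\eta}\psi(1+\eta,\eta)=B-A=0$, and $\psi=\psi(1,0)=\pw$ on $\xi=1+\eta$. As $\psi_\xi\ge0$, it follows that
\begin{equation}\label{intB}
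\psi_0\le\psi\le\pw,\qquad \int_0^{1+\eta}B\,{\rm d}\xi=\pw-\psi_0 .
\end{equation}
By Lemma \ref{elem}(c), the truncation of $w_\pm$ is inactive.

On $\eta=0$ we have $Y=0$, and the untruncated $\xi$--equations have a bounded solution with $p>0$. So no truncation is active there if $J$ is large. Let $L_*\in[0,L]$ be the largest number such that $X,Y,A,B\le J$ and $J^{-1}\le p\le J$ in $\Lambda_{L_*}$. In Steps 3--4 we work in $\Lambda_{L_*}$, where \eqref{sys} holds.

\smallskip
\textbf{3.} \emph{Compatibility.} We have
\[
(X\e_+)_\xi+(Y\e_-)_\eta=X_\xi\e_++XB\n_++Y_\eta\e_--YA\n_- .
\]
By \eqref{alg}, the products of this vector with $\n_-$ and $\n_+$ are $kX_\xi+sXB-YA$ and $XB-kY_\eta-sYA$. Both vanish, so $z_\eta=X\e_+$. Along $\xi=1+\eta$, the derivative of $\n\cdot z$ is $X(\n\cdot\e_+-\kappa\,\n\cdot\e_-)=0$. This proves (b).

Let $E=p_\eta-Gw_-X-2tpA$. It vanishes on $\xi=0$, because $\sigma_{\rm R}$ satisfies \eqref{kotter}. Differentiate $E$ using \eqref{sys}, $\psi_\eta=-A$, and the identities
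\[
w_+=sw_--k\sin(\psi-\mu),\qquad w_-=sw_++k\sin(\psi+\mu).
\]
The result is
\[
E_\xi=2tBE+4tG(w_-XB-w_+YA)+2tp(B_\eta-A_\xi)=2tBE .
\]
Hence $E=0$, which completes (a).

\smallskip
\textbf{4.} \emph{Estimates.} For fixed $\eta$, the function $\n\cdot z$ decreases from $\eta\sin(\alpha-\theta_0)$ to $0$, at the rate $Y\,\n\cdot\e_-\ge Y/C$. Therefore
\begin{equation}\label{intY}
\int_0^{1+\eta}Y\,{\rm d}\xi\le C\eta,\qquad |z|\le C\eta .
\end{equation}
The bounds for $p$ follow from \eqref{intY} and $(e^{-2t\psi}p)_\xi=e^{-2t\psi}Gw_+Y\ge0$. The lower bound for $X$ follows from $(e^{t\psi}X)_\xi=e^{t\psi}YA/k\ge0$. Since $G/p\le C/\rho$,
\[
(X+\rho A)_\xi\le C\Big(\frac Y\rho+B\Big)(X+\rho A).
\]
By \eqref{intB}--\eqref{intY} and Gronwall's inequality, $X+\rho A\le C$. This proves (d).

The equations for $(Y,B)$ are now linear, with coefficients and data bounded in terms of $C$ and $\gamma/q$. Hence $Y+B$ is bounded by a constant depending on $(C,\gamma/q,L)$.

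\smallskip
\textbf{5.} \emph{Conclusion.} The bounds in Step 4 do not depend on $J$. For large $J$, the inequalities defining $L_*$ are therefore strict in $\Lambda_{L_*}$, and continuity gives $L_*=L$. By uniqueness, the solutions for different $L$ agree, so we obtain a solution in $\Lambda$.

It remains to prove the strict inequalities in (c). Since $B_\eta\ge-(Gw_-X/p)B$, we have $B>0$ for $\xi\le1$. The equation for $A$ then gives $A>0$ for $\xi>0$. Thus $B=A>0$ on $\xi=1+\eta$, and so $B>0$ for $\xi\ge1$. Finally, $(e^{-t\psi}Y)_\eta=e^{-t\psi}XB/k>0$.
\end{proof}

\section{Existence of the Slip-Line Field -- Proof of Theorem \ref{T1}}\label{s4}

\begin{lemma}\label{homeo}
The map $z$ is a homeomorphism of $\Lambda\cap\{\eta>0\}$ onto $\overline{W_1}\setminus\{0\}$, with $C^{-1}\eta\le|z|\le C\eta$. It is locally bi-Lipschitz where $\eta>0$ and $\xi<1+\eta$.
\end{lemma}

\begin{proof}
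Fix $d\ge0$, and let $\eta_d=d/\sin(\alpha-\theta_0)$. For $\eta>0$, the function $\xi\mapsto\n\cdot z(\xi,\eta)$ decreases strictly from $\eta\sin(\alpha-\theta_0)$ to $0$. So the level set $\{\n\cdot z=d\}$ in $\Lambda\cap\{\eta>0\}$ is a graph $\xi=\xi(\eta)$ over $\eta\ge\eta_d$. For $d=0$ it is $\xi=1+\eta$. For $d>0$ it is locally Lipschitz, since $Y>0$ on it.

Along this graph, $Y\xi'\,\n\cdot\e_-=X\,\n\cdot\e_+$. Therefore
\[
\frac{{\rm d}z}{{\rm d}\eta}=X\,\frac{(\n\cdot\e_-)\e_+-(\n\cdot\e_+)\e_-}{\n\cdot\e_-}=\frac{kX}{\n\cdot\e_-}\,\bt .
\]
The speed is at least $C^{-1}$. Thus the graph is mapped bijectively onto the half-line from $\eta_d\e(\theta_0)$ in the direction $\bt$, with the origin omitted if $d=0$. These half-lines partition $\overline{W_1}\setminus\{0\}$.

The bound on the speed also gives $\eta\le C|z|$. So $z$ is a proper continuous bijection, and hence a homeomorphism. In each of the two closed pieces of $\Lambda$, it is $C^1$ with Jacobian of absolute value $kXY$. This gives the last statement.
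\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T1}}]
Regard $(p,\psi)$ as functions on $\overline{W_1}\setminus\{0\}$ by Lemma \ref{homeo}, and extend them by $(p_{\rm R},\psi_0)$ to $\overline{W_0}\setminus\{0\}$. By \eqref{bc}, they match on $\theta=\theta_0$. So (a) and (b) hold, and $\sigma^q=pM(\psi)$ is bounded on bounded sets.

In $W_1$ we have $\partial_\eta=X\partial_+$ and $\partial_\xi=-Y\partial_-$. The equations for $p_\eta$ and $p_\xi$ are therefore \eqref{kotter}, and $\operatorname{div}\sigma^q=\gamma\e_y$ in $W$. On the wall, $\sigma^q\n$ is a positive multiple of $\m=\n\cos\delta+\ep\bt\sin\delta$. Hence $\sigma^q$ is admissible. Property (c) follows from
\[
a:=-\partial_+\psi=A/X\ge0,\qquad b:=-\partial_-\psi=B/Y\ge0\qquad\text{in }W_1 .
\]

Given $H$, let $L$ satisfy $z(1+L,L)=H\bt$. The $-$ line through $H\bt$ is the curve $\eta=L$, continued by a straight segment in $W_0$. This segment reaches the ground because $|\psi_0-\beta|<\mu$. Thus $\overline{D_H}$ is the union of $z(\Lambda_L)$ and a triangle in $\overline{W_0}$.
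\end{proof}

The following estimates are uniform in $q$. They will be used in \S\ref{s6}.

\begin{lemma}\label{unif}
Let $d=\n\cdot z$. In $W_1$, we have $\chi=\theta-\psi-\mu\ge0$ and
\[
C^{-1}\le\frac p{q+\gamma r}\le C,\qquad |\nabla\psi|+\frac{|\nabla p|}p\le\frac Cd,\qquad \pw-\psi\le C\Big(\frac dr\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Each $+$ line in $W_1$ starts either on the wall, where $\chi\ge0$, or at the origin, where $\chi\to0$. Along it, $\partial_+\chi=a-r^{-1}\sin\chi$. Since $\chi\ge\psi_0-\pw>-\pi$, this derivative is positive wherever $\chi<0$. Hence $\chi\ge0$.

Proposition \ref{net}(d) and Lemma \ref{homeo} give the bounds for $p$, together with $a\le C/r$ and $G/p\le C/r$. By \eqref{sys},
\[
\partial_+b=-\frac{b^2}k+tab+\frac Gp\,(w_+a-w_-b).
\]
Follow the $+$ line backward from $z$ for the length $d/2$. On this arc $r\ge d/2$, so $\partial_+b\le-b^2/(2k)+C/d^2$. Comparison with the Riccati equation gives $b(z)\le C/d$, whatever the value of $b$ at the start of the arc. Thus $|\nabla\psi|\le C/d$, and the bound for $\nabla p$ follows from \eqref{kotter}.

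Finally, let $\omega=\pw-\psi(z)>0$. Follow the $+$ line backward from $z$ for the length $\omega r/C_1$, with $C_1$ large. Since $a\le C/r$, we have $\pw-\psi\ge\omega/2$ on this arc, and the arc meets neither the wall nor the origin. On it, $\n\cdot\e_+=\sin(\alpha-\psi-\mu)\ge\omega/C$. Hence $d\ge\omega^2r/C$.
\end{proof}

\section{The Comparison Principle -- Proof of Theorem \ref{T2}}\label{s5}

Condition (iii) of Definition \ref{adm} implies the one-sided condition
\begin{equation}\label{one}
\ep\,\m^\perp\cdot\sigma\n\le0\qquad\text{on }\Gw .
\end{equation}
We call $\sigma$ \emph{weakly admissible} if it satisfies Definition \ref{adm} with \eqref{one} in place of (iii).

\begin{lemma}\label{diff}
Let $q\ge0$. Let $\sigma^*=pM(\psi)$ be admissible, with $(p,\psi)$ continuous in $\overline W\setminus\{0\}$ and locally Lipschitz in $W_0$ and $W_1$, and with $\psi=\pw$ on $\Gw$. Let $\sigma$ be weakly admissible. Set
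\[
\Phi=R_{\sigma^*}-R_\sigma,\qquad u_1=\ep\,\n_-\cdot\Phi,\qquad u_2=-\ep\,\n_+\cdot\Phi,\qquad f=\ep\,\n_+\cdot\sigma\n_-\ge0,
\]
and $a=-\partial_+\psi$, $b=-\partial_-\psi$. Then $\Phi$ is Lipschitz on bounded sets, and
\begin{equation}\label{dec}
k\ep\Phi=u_1\e_++u_2\e_- .
\end{equation}
Moreover, a.e.\ in $W$,
\begin{equation}\label{coop}
\partial_+(e^{t\psi}u_1)=e^{t\psi}\Big(f+\frac ak\,u_2\Big),\qquad
-\partial_-(e^{-t\psi}u_2)=e^{-t\psi}\Big(f+\frac bk\,u_1\Big),
\end{equation}
and
\begin{equation}\label{coopbc}
u_1=u_2=0\quad\text{on }\Gg,\qquad u_1\ge\kappa u_2\quad\text{on }\Gw .
\end{equation}
\end{lemma}

\begin{proof}
The rows of $\sigma-\sigma^*$ are divergence free in the convex set $W$, and $(\sigma-\sigma^*)\bn=0$ on $\Gg$. So there is a vector field $\Phi$, Lipschitz on bounded sets and vanishing on $\Gg$, such that
\begin{equation}\label{pot}
(\mathbf h\cdot\nabla)\Phi=(\sigma-\sigma^*)\mathbf h^\perp\qquad\text{for all }\mathbf h\in\mathbb R^2 .
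\end{equation}
Taking $\mathbf h=\bt$, for which $\mathbf h^\perp=-\n$, shows that $\Phi=R_{\sigma^*}-R_\sigma$. Formula \eqref{dec} follows from \eqref{alg}.

By \eqref{pot}, the symmetry of $\sigma$, and Lemma \ref{elem}(a),
\[
\ep\,\n_-\cdot\partial_+\Phi=\ep\,\n_+\cdot\partial_-\Phi=f .
\]
Also, $\partial_+\n_-=a\e_-$ and $\partial_-\n_+=b\e_+$. With \eqref{dec}, this gives
\begin{equation}\label{coop2}
\partial_+u_1=f+\frac ak\,(su_1+u_2),\qquad -\partial_-u_2=f+\frac bk\,(u_1+su_2),
\end{equation}
which is \eqref{coop}.

On the wall, $\m^\perp\cdot\sigma^*\n=0$, so integrating \eqref{one} gives $\ep\,\m^\perp\cdot\Phi\ge0$. By Lemma \ref{elem}(d), $\m^\perp$ is a positive multiple of $\n_-+\kappa\n_+$. Hence $u_1\ge\kappa u_2$.
\end{proof}

\begin{lemma}\label{det}
Let $q\ge0$. If $\sigma$ and $\sigma^*$ are admissible and $N_\sigma=N_{\sigma^*}$ in $W$, then $\sigma=\sigma^*$ a.e.
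\end{lemma}

\begin{proof}
Identity \eqref{pot} holds for any two admissible fields. Since $\sigma-\sigma^*$ is symmetric, it gives $\operatorname{div}\Phi=0$. As $\n\cdot\Phi=0$, the function $\bt\cdot\Phi$ is constant on each segment $I_z$. It vanishes on the ground, so $\Phi=0$.
\end{proof}

\begin{proposition}\label{comp}
Let $q>0$. Then \eqref{cone} holds for every weakly admissible $\sigma$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{diff} with $\sigma^*=\sigma^q$. By \eqref{dec}, we must show that $u_1,u_2\ge0$.

In $W_0$ we have $a=b=0$. So $u_1$ is nondecreasing along $\e_+$, and $u_2$ is nondecreasing along $-\e_-$. Followed backward from a point of $W_0$, both directions lead to the ground within $W_0$. Hence $u_1,u_2\ge0$ in $\overline{W_0}$.

In $W_1$, regard $U_1=e^{t\psi}u_1$ and $U_2=e^{-t\psi}u_2$ as functions of $(\xi,\eta)$. They are Lipschitz in each $\Lambda_L$. By \eqref{coop} and Lemma \ref{homeo},
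\begin{equation}\label{ineq}
\partial_\eta U_1\ge\frac{e^{2t\psi}}k\,A\,U_2,\qquad \partial_\xi U_2\ge\frac{e^{-2t\psi}}k\,B\,U_1\qquad\text{a.e.}
\end{equation}
By continuity, these inequalities hold in integrated form on every coordinate line. The boundary conditions are
\[
U_2\ge0\ \text{ on }\xi=0,\qquad U_1=0\ \text{ on }\eta=0,\qquad U_1\ge\kappa e^{2t\pw}U_2\ \text{ on }\xi=1+\eta .
\]

Let $m_j=\max_{\Lambda_L}e^{-\lambda(\xi+\eta)}\max\{-U_j,0\}$ for $\lambda\ge1$. The coefficients in \eqref{ineq} are nonnegative and bounded in $\Lambda_L$. Integrating the second inequality gives $m_2\le C'm_1/\lambda$, and integrating the first gives $m_1\le C'm_2$, with $C'$ independent of $\lambda$. For large $\lambda$, this forces $m_1=m_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T2}}]
We prove the three statements in turn. Let $L$ satisfy $z(1+L,L)=H\bt$.

\smallskip
\textbf{1.} Proposition \ref{comp} gives \eqref{cone}. Since $\n\cdot\e_\pm\ge0$, the field $\sigma^q$ is extremal. Uniqueness follows from Lemma \ref{det}. This proves (a).

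\smallskip
\textbf{2.} Suppose that $\n\cdot\Phi(H\bt)=0$. Since $\n\cdot\e_->0$, formula \eqref{dec} gives $U_2(1+L,L)=0$. The second inequality in \eqref{ineq} and $B>0$ then give $U_1=0$ on $\eta=L$. As $U_1$ is nonnegative and nondecreasing in $\eta$, it vanishes in $\Lambda_L$. The first inequality and $A>0$ give $U_2=0$ in $\Lambda_L$.

In the triangle $D_H\cap W_0$, the function $u_2$ now vanishes at both ends of each $-$ line. By \eqref{coop}, $f=0$ a.e.\ there, and hence $u_1=u_2=0$. Thus $\Phi=0$ in $D_H$, and (b) follows from \eqref{pot}.

\smallskip
\textbf{3.} At the point $H\bt$, we have $\m\cdot\n>0$ and $\m\cdot\n_+<0$. On $\eta=L$, let $\omega=\omega_0e^{-t\psi}$, where $\omega_0>0$ is chosen so that $\m\cdot(\n+\omega\n_+)=0$ at $H\bt$. In $\Lambda_L$, solve the linear problem
\begin{gather*}
(e^{t\psi}U)_\xi=-\frac{e^{t\psi}}k\,AV,\qquad (e^{-t\psi}V)_\eta=-\frac{e^{-t\psi}}k\,BU,\\
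V=\frac{\omega B}k\quad\text{on }\eta=L,\qquad U=\kappa V\quad\text{on }\xi=1+\eta .
\end{gather*}
Integration now runs toward smaller $\xi$ and $\eta$. Successive approximations starting from zero converge, as in Step 1 of the proof of Proposition \ref{net}, with the weight $e^{\lambda(\xi+\eta)}$. They are nonnegative, so $U,V\ge0$.

Taking products with $\e_\pm$ shows that the two equations mean $(U\n_+)_\xi=(V\n_-)_\eta$. On $\eta=L$ we also have $(-\omega\n_+)_\xi=\omega B(t\n_++\e_+)=V\n_-$. Hence there is a Lipschitz field $\vv$ in $\Lambda_L$ with
\[
\vv_\eta=U\n_+,\qquad \vv_\xi=V\n_-,\qquad \vv=-\omega\n_+\ \text{ on }\eta=L .
\]
Transfer $\vv$ to $D_H\cap W_1$. Extend it as a constant along each $-$ line of $D_H\cap W_0$, and by zero outside $D_H$. In $D_H\cap W_1$,
\[
k\,D\vv=\frac UX\,\n_+\otimes\n_-+\frac VY\,\n_-\otimes\n_+ ,
\]
which is integrable because the area element is $kXY\,{\rm d}\xi\,{\rm d}\eta$. In $D_H\cap W_0$, we have $k\,D\vv=U(0,\n_-\cdot z/k)\,\n_+\otimes\n_-$. The $-$ line bounding $D_H$ has outer normal $\n_-$, and the jump of $\vv$ across it is $\omega\n_+$ with $\omega>0$. This proves the first property in (c).

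At $H\bt$, the vector $\n-\vv=\n+\omega\n_+$ is a multiple of $\m^\perp$. The multiple is nonnegative, because $\e_+\cdot(\n+\omega\n_+)\ge0$ and $\e_+\cdot\m^\perp>0$. Along the wall,
\[
\frac{{\rm d}\vv}{{\rm d}\eta}=V(\n_-+\kappa\n_+)
\]
is a nonnegative multiple of $\m^\perp$. Integrating from $\eta=L$ toward $\eta=0$ gives the second property.
\end{proof}

\section{The Limit of Zero Surcharge -- Proof of Theorem \ref{T3}}\label{s6}

We divide the proof into three steps.

\smallskip
\textbf{1.} \emph{The extremal field.} By Lemma \ref{unif}, every sequence $q\to0+$ has a subsequence along which $(p,\psi)$ converges locally uniformly in $W$. The limit $\sigma^0=pM(\psi)$ equals $\sigma_{\rm R}$ in $W_0$. It satisfies \eqref{mono}, \eqref{kotter}, and the conclusions of Lemma \ref{unif} with $q=0$.

The fields $\sigma^q$ are uniformly bounded on bounded sets and have the same divergence. So their normal traces on lines converge weakly. Hence $\sigma^0$ is admissible for $q=0$, and $N_{\sigma^q}\to N_{\sigma^0}$ pointwise in $\overline W$.

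Let $\sigma$ be admissible for $q=0$. Since $\mathcal K$ is a convex cone, Lemma \ref{elem}(e) shows that $\sigma+q\sigma_0$ is weakly admissible for the surcharge $q$. By Proposition \ref{comp},
\[
\ep\big(N_{\sigma^q}-N_\sigma-qN_{\sigma_0}\big)\ge0 .
\]
In the limit, $\sigma^0$ is extremal. By Lemma \ref{det}, it is the only extremal field, so the whole family $\sigma^q$ converges to it.

\smallskip
\textbf{2.} \emph{Existence of a monotone solution.} For $q=0$ and $\lambda>0$, the map $\sigma\mapsto\lambda^{-1}\sigma(\lambda\,\cdot)$ is a bijection of the set of admissible fields, and it preserves extremality. It therefore fixes $\sigma^0$. Thus $p=\gamma rP(\theta)$ and $\psi=\psi(\theta)$, and \eqref{ode} holds.

By Lemma \ref{unif}, $P$ is bounded above and below by positive constants, $\chi\ge0$, and $\psi(\theta)\to\pw$ as $\theta\to\alpha$. By \eqref{H},
\begin{equation}\label{range}
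2\mu\le\chi+2\mu\le\alpha-\psi_0+\mu<\pi .
\end{equation}
The second equation in \eqref{ode} then shows that $Pe^{-2t\psi}$ is Lipschitz, so $P$ is continuous up to $\theta=\alpha$. Since $b=r^{-1}\psi'\sin(\chi+2\mu)\ge0$, we have $\psi'\ge0$. The values at $\theta_0$ are those of $\sigma_{\rm R}$, and the first equation in \eqref{kotter} gives $P(\theta_0)=\cos(\psi_0-\mu)/k$.

So $(P,\psi)$ is a monotone solution. The formula for $K_\ep$ follows from $\n\cdot M(\pw)\n=1+s\cos2\Theta(\delta)$.

\smallskip
\textbf{3.} \emph{Uniqueness of the monotone solution.} Now let $(P,\psi)$ be any monotone solution. Let $\sigma^*=pM(\psi)$ be the corresponding field, extended by $\sigma_{\rm R}$ to $W_0$. It is admissible for $q=0$. It satisfies \eqref{range}, and
\[
a=r^{-1}\psi'\sin\chi\ge0,\qquad b=r^{-1}\psi'\sin(\chi+2\mu)\ge0 .
\]
Apply Lemma \ref{diff} to $\sigma^*$ and $\sigma=\sigma^0$. The functions $u_1,u_2$ are homogeneous of degree two and vanish in $\overline{W_0}$. We claim that they are nonnegative in $W_1$.

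We first construct a supersolution of degree two. Let $V_1=p\,\n\cdot\e_+\ge0$ and $V_2=p\,\n\cdot\e_->0$. Then $V_1=\kappa V_2$ on the wall. By \eqref{kotter} and the identities $\e_-=s\e_+-k\n_+$ and $\e_+=s\e_-+k\n_-$,
\begin{equation}\label{super}
\begin{aligned}
\partial_+V_1&=Gw_-\,\n\cdot\e_++\frac ak\,(sV_1+V_2),\\
-\partial_-V_2&=Gw_+\,\n\cdot\e_-+\frac bk\,(V_1+sV_2).
\end{aligned}
\end{equation}
Next, let
\[
\Psi=-\frac12\,\e_x\cdot\sigma^*z^\perp=\frac{rp}2\big(w_+\sin\chi+w_-\sin(\chi+2\mu)\big)>0\qquad\text{in }\overline{W_1}\setminus\{0\}.
\]
The first row of $\sigma^*$ is divergence free and homogeneous of degree one. Hence $\mathbf h\cdot\nabla\Psi=-\e_x\cdot\sigma^*\mathbf h^\perp$ for all $\mathbf h$, and so
\[
\partial_+\Psi=kpw_-\ge0,\qquad -\partial_-\Psi=kpw_+\ge0 .
\]
For $\lambda\ge0$, set
\[
y_1=e^{t\psi}\big(u_1+\lambda\sqrt\Psi\,V_1\big),\qquad y_2=e^{-t\psi}\big(u_2+\lambda\sqrt\Psi\,V_2\big).
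\]
These functions are homogeneous of degree two. By \eqref{coop2} and \eqref{super}, their restrictions to $r=1$ satisfy, a.e.\ in $(\theta_0,\alpha)$,
\begin{align}
2y_1\cos\chi-y_1'\sin\chi&\ge k^{-1}e^{2t\psi}a\,y_2,\label{y1}\\
y_2'\sin(\chi+2\mu)-2y_2\cos(\chi+2\mu)&\ge k^{-1}e^{-2t\psi}b\,y_1 .\label{y2}
\end{align}
Moreover, $y_1(\alpha)\ge\kappa e^{2t\pw}y_2(\alpha)$.

Choose the least $\lambda\ge0$ such that $y_2\ge0$ on $[\theta_0,\alpha]$. Then $y_1(\alpha)\ge0$. At almost every point where $y_1<0$, inequality \eqref{y1} forces $\chi>0$ and
\[
y_1'\le2y_1\cot\chi\le C|y_1|,
\]
because $\cot\chi$ is bounded below by \eqref{range}. Gronwall's inequality, applied backward from $\theta=\alpha$, gives $y_1\ge0$. Then \eqref{y2} gives $y_2'\ge-Cy_2$.

If $\lambda>0$, then $y_2(\theta_0)>0$, so $y_2>0$ on all of $[\theta_0,\alpha]$. This contradicts the minimality of $\lambda$. Hence $\lambda=0$, and the claim follows.

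By the claim and \eqref{dec}, $\ep(N_{\sigma^*}-N_{\sigma^0})\ge0$. The reverse inequality holds because $\sigma^0$ is extremal. Lemma \ref{det} gives $\sigma^*=\sigma^0$, and Theorem \ref{T3} is proved. \qed

\end{document}
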